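# Arbitrary local patterns in ASEP: exact formulas and sharp asymptotics on growing windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tracy and Widom expressed the probability that the $m$th particle of ASEP begins a block of $L$ particles at a given site as an integral of a Fredholm determinant. They later found its asymptotics for fixed $L$. We extend the exact formula from blocks to every pattern of particles and holes. For step initial data we then find the probability of a pattern, jointly with the exact value of the current, up to a factor $1+o(1)$. This covers every pattern of length $o(t^{1/3})$, and every pattern of length $o(t^{2/3})$ with discrepancy $o(t^{1/3})$. We also prove a symmetry conjectured by Tracy and Widom.

## 1. Introduction and results

In ASEP, particles on $\mathbb Z$ jump right at rate $p$ and left at rate $q=1-p$, subject to exclusion. Assume $0<p<q$, and put $\tau=p/q$ and $\gamma=q-p$. Let $\eta(y)$ be the occupation variable at $y$, let $N_y$ be the number of particles in $(-\infty,y]$, and let $x_m$ be the position of the $m$th particle from the left. For *step-Bernoulli* data, the positive sites are occupied independently with probability $\beta\in(0,1]$ and all other sites are empty. *Step* data is the case $\beta=1$.

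### Previous results

Tracy and Widom [TW17] computed $\mathbb P(x_m=x,\dots,x_{m+L-1}=x+L-1)$. Their Theorem 2 is a series for general initial data. Their Theorem 3 is an integral of a Fredholm determinant for step data. Johnson [J] extended the block formula and its asymptotics to step-Bernoulli data. For particles that do not form a block, [TW10] gives sums of multiple integrals, with no reduction to a Fredholm determinant.

The best asymptotic result I know for step data is in [TW18]. Take time $t/\gamma$, and let
$$m=\sigma t,\qquad x=(2\sqrt\sigma-1)t+c_\sigma s\,t^{1/3},\qquad c_\sigma=\sigma^{-1/6}(1-\sqrt\sigma)^{2/3},\tag{1}$$
with $\sigma$ in a compact subset of $(0,1)$. For **fixed** $L$, the block probability is asymptotic to $\sigma^{(L-1)/2}F_2'(s)/(c_\sigma t^{1/3})$, where $F_2$ is the GUE Tracy–Widom distribution. There is a similar result for a gap of fixed length.

Related results include local equilibrium on fixed windows [BF], KPZ-scale tightness and convergence [CD, ACH], and local stationarity in exponential last passage percolation [BBS]. These do not give the probability of one long pattern at one value of the current.

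### The exact formula

Put
$$V(\xi,\xi')=\frac{p+q\xi\xi'-\xi}{q(\xi'-\xi)},\qquad \varepsilon(\xi)=p/\xi+q\xi-1 .$$
Contours are counterclockwise and carry the factor $1/2\pi i$. The $z$-variables run over $|z|=3$ and the $\xi$-variables over $|\xi|=4$. Since $q>1/2$, the numerator of $V$ does not vanish when $|\xi|,|\xi'|\ge3$. We write $(\tau;\tau)_k=\prod_{i=1}^k(1-\tau^i)$ and $[k]!=(\tau;\tau)_k/(1-\tau)^k$, and ${n\brack k}$ is the $\tau$-binomial coefficient.

Fix a site $x$, a time $t$, and a finite or infinite initial configuration $Y=\{y_1<y_2<\cdots\}$. For a symmetric function $f$ of $k$ variables, set
$$\langle f\rangle_k=\sum_{\nu_1<\dots<\nu_k}\tau^{\sum_i(\nu_i-i)}\oint f(\xi)\prod_{i<j}\frac1{V(\xi_i,\xi_j)}\prod_i\frac{\xi_i^{\,x-y_{\nu_i}}e^{t\varepsilon(\xi_i)}}{\xi_i-1}\,d^k\xi .$$
Let $w=(w_1,\dots,w_r)$, where each $w_l$ is a linear combination of the functions $z^{-d}/((z-1)(z-\tau))$ with $d=0,1,2,\dots$. Define
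$$d\mu_w=\prod_l w_l(z_l)\prod_{i<j}\frac1{V(z_j,z_i)}\,d^rz,\qquad f_w(\xi)=\oint\prod_{l,i}V(z_l,\xi_i)\,d\mu_w ,$$
and, for $n\ge r$,
$$\mathcal I_n(w)=\sum_{k\ge n}(-1)^{k-n}\tau^{\binom{k-n}2+\binom r2}{k-r\brack k-n}\langle f_w\rangle_k .$$

For a pattern $\omega\in\{0,1\}^L$, write $|\omega|=\sum_l\omega_l$. Given $n\ge0$, put
$$n_l=n-\sum_{j>l}\omega_j,\qquad \psi_l(z)=\frac{\tau^{1-n_l}z^{\,l-L-1}}{z-\tau}.$$

**Theorem 1.** Let $P$ be the probability that at time $t$ we have $N_x=n$ and $\eta(x-L+l)=\omega_l$ for $1\le l\le L$.

**(a)** If $n\ge L$, then $P=\mathcal I_n(w)$, where
$$w_l(z)=\begin{cases}\psi_l(z),&\omega_l=1,\\[1mm] \dfrac{(1-\tau)\,z^{\,l-L}}{(\tau^{l-1}-\tau^{n_l})(z-1)(z-\tau)}-\psi_l(z),&\omega_l=0.\end{cases}$$

**(b)** For every $n\ge0$,
$$P=\sum_J(-1)^{|J|-|\omega|}\,\mathcal I_n\big((\psi_l)_{l\in J}\big).$$
The sum is over $J\subset\{1,\dots,L\}$ with $J\supset\{l:\omega_l=1\}$ and $|J|\le n$.

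**(c)** For step-Bernoulli data, (a) and (b) hold with
$$\mathcal I_n(w)=(-1)^{r-1}\tau^n\oint\left[\oint\frac{\det(I-\lambda K_z)}{\prod_{j=r}^n(1-\lambda\tau^j)}\,\frac{d\lambda}{\lambda^r}\right]d\mu_w .$$
Here $\lambda$ runs over a circle about $0$ of radius greater than $\tau^{-n}$, and $K_z$ acts on $|\xi|=4$ with kernel
$$K_z(\xi,\xi')=\frac{q\,\xi^xe^{t\varepsilon(\xi)}}{p+q\xi\xi'-\xi}\;\frac{\beta(\xi-\tau)}{\xi-1+\beta(1-\tau)}\;\prod_{l=1}^rV(z_l,\xi).$$

Take $\omega=(1,\dots,1)$ and $n=m+L-1$. Then (a) is Theorem 2 of [TW17]. Part (c) with $\beta=1$ is their Theorem 3, after rescaling $\lambda$ and with circles in place of their nested $z$-contours. So the determinant that governs blocks governs every pattern, and only the rational weights change.

Every event $\{x_m=a_1,\dots,x_{m+j-1}=a_j\}$ is a single pattern event. Every joint distribution of finitely many particles at time $t$ is therefore given by finite sums of these formulas.

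### Asymptotics

For a pattern $\omega$ on an interval $I$ of integers, define its Bernoulli weight and its discrepancy by
$$\pi_\rho(\omega)=\rho^{|\omega|}(1-\rho)^{|I|-|\omega|},\qquad \operatorname{disc}(\omega)=\max_{\text{intervals }J\subset I}\Big|\sum_{y\in J}(\omega_y-\rho)\Big| .$$

**Theorem 2.** Consider step data at time $t/\gamma$, with $t\to\infty$. Let the integers $u\le x\le v$ and $n$, and the pattern $\omega$ on $(u,v]$, depend on $t$. Put
$$\rho=\frac{t+x}{2t},\qquad \kappa=(\rho(1-\rho))^{2/3}t^{1/3},\qquad s=\frac{\rho^2t-n}{\kappa}.$$
Suppose that $\rho$ stays in a compact subset of $(0,1)$, that $s$ is bounded, and that
$$v-u=o(t^{2/3}),\qquad \operatorname{disc}(\omega)=o(t^{1/3}).$$
Then
$$\mathbb P\big(N_x=n,\ \eta|_{(u,v]}=\omega\big)=(1+o(1))\,\frac{F_2'(s)}{\kappa}\,\pi_\rho(\omega).$$

The error is multiplicative, although the probability is exponentially small in the length of the window.

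**Corollary 3.** Assume (1), with $s$ bounded, for step data at time $t/\gamma$.

**(a)** If $L=o(t^{1/3})$, then uniformly over all $\omega\in\{0,1\}^L$,
$$\mathbb P\big(x_m=x,\ \eta(x+l)=\omega_l\text{ for }1\le l\le L\big)\sim\frac{F_2'(s)}{c_\sigma t^{1/3}}\,\pi_{\sqrt\sigma}(\omega).$$
In particular, the block and gap asymptotics of [TW18] hold for all lengths $o(t^{1/3})$.

**(b)** If $L=o(t^{2/3})$, then the conditional law of $(\eta(x+l))_{0<|l|\le L}$ given $x_m=x$ is within total variation distance $o(1)$ of the Bernoulli$(\sqrt\sigma)$ product measure.

Section 5 shows that $o$ cannot be replaced by $O$, either in the discrepancy hypothesis of Theorem 2 or in Corollary 3(b).

Finally, the polynomials $\mathfrak f_L$ of [TW17] are determined by $\mathfrak f_0=1$ and the recursion
$$\mathfrak f_L(\xi_1,\dots,\xi_k)=\tau^{1-k}\sum_i(1-\xi_i)\prod_{j\ne i}\xi_jV(\xi_i,\xi_j)\cdot\mathfrak f_{L-1}\big((\xi_j)_{j\ne i}\big).\tag{2}$$
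The following symmetry is conjectured there, after Theorem 2.

**Proposition 4.** Exchanging $p$ with $q$ and replacing each $\xi_i$ by $1/\xi_i$ multiplies $\mathfrak f_L$ by $(-1)^L\tau^{\binom L2}\prod_i\xi_i^{-L}$.

Section 2 proves Theorem 1 and Proposition 4. The proof of Theorem 2, in Sections 3 and 4, is independent of Section 2.

## 2. The exact formulas

### 2.1. Preliminaries

Let $\operatorname{Sym}[g]$ be the sum of $g(\xi_1,\dots,\xi_k)\prod_{i<j}V(\xi_i,\xi_j)$ over all permutations of the variables. For $|\xi|>1$, put
$$\mathsf m_a(\xi)=\xi^a,\qquad \mathsf e_a(\xi)=\sum_{c\le a}\xi^c=\frac{\xi^{a+1}}{\xi-1}.$$
For $A=\{a_1<\dots<a_k\}$, put $\mathsf m_A=\mathsf m_{a_1}\otimes\dots\otimes\mathsf m_{a_k}$ and $D_A=\prod_{a\in A}\eta(a)\tau^{N_{a-1}}$.

Let $P_B(A;t)$ be the transition probability from $B$ to $A$ of $k$-particle ASEP. Schütz's duality ([S]; [BCS, Theorem 4.1]) states that
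$$\mathbb E_YD_A(\eta_t)=\sum_{|B|=k}D_B(Y)\,P_B(A;t).$$
Inserting the formula for $P_B(A;t)$ from [TW08, Theorem 2.1] gives
$$\mathbb E_YD_A=\sum_{\nu_1<\dots<\nu_k}\tau^{\sum_i(\nu_i-1)}\oint\frac{\operatorname{Sym}[\mathsf m_A]}{\prod_{i<j}V(\xi_i,\xi_j)}\prod_i\xi_i^{-y_{\nu_i}-1}e^{t\varepsilon(\xi_i)}\,d^k\xi.\tag{3}$$
That theorem is stated with small circles. Applying it to the reflected process and substituting $\xi_i\mapsto1/\xi_{k+1-i}$ gives the large circles used here.

With $\beta_j=1-\beta+\beta\tau^j$, we have
$$\sum_i\prod_{j\ne i}V(\xi_j,\xi_i)=\frac{1-\tau^k}{1-\tau},\qquad \sum_i(\xi_i-\beta_1)\prod_{j\ne i}V(\xi_j,\xi_i)=\xi_1\cdots\xi_k-\beta_k.\tag{4}$$
To see this, sum the residues of $\prod_jV(\xi_j,z)/((z-1)(z-\tau))$, and of $(z-\beta_1)$ times this function. The required values are
$$V(\xi,1)=\tau,\quad V(\xi,\tau)=1,\quad V(\xi,\infty)=\xi,\quad \operatorname{Res}_{z=\xi}V(\xi,z)=(\xi-1)(\xi-\tau).$$
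The first identity in (4) gives $\operatorname{Sym}[1]=[k]!$ by induction.

### 2.2. An exchange relation

For any two adjacent tensor positions,
$$\operatorname{Sym}[\cdots\otimes\mathsf m_b\otimes\mathsf e_b\otimes\cdots]=\tau\operatorname{Sym}[\cdots\otimes\mathsf e_{b-1}\otimes\mathsf m_b\otimes\cdots].\tag{5}$$
Indeed,
$$\mathsf m_b(\xi)\mathsf e_b(\xi')-\tau\,\mathsf e_{b-1}(\xi)\mathsf m_b(\xi')=(\xi\xi')^b\,\frac{p+q\xi\xi'-\xi'}{q(\xi-1)(\xi'-1)}.$$
Multiplied by $V(\xi,\xi')$, this is antisymmetric in $\xi,\xi'$. The product of the remaining factors is symmetric in $\xi,\xi'$, so the sum over permutations vanishes.

Put $h_l(a)=(\tau^{l-1}-\tau^{N_a})/(1-\tau)$. Products of this kind are familiar from moment formulas for ASEP; compare [BCS]. For every $l$,
$$h_l(a)-h_l(a-1)=D_{\{a\}}.\tag{6}$$

**Lemma 5.** For $a_1\le\dots\le a_k$, there are bounded coefficients $c_A$, indexed by the $k$-subsets of $(-\infty,a_k]$, such that
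$$\prod_{l=1}^kh_l(a_l)=\sum_Ac_AD_A,\qquad \operatorname{Sym}[\mathsf e_{a_1}\otimes\dots\otimes\mathsf e_{a_k}]=\sum_Ac_A\operatorname{Sym}[\mathsf m_A].$$

*Proof.* Let $B=\{b_1<\dots<b_j\}\subset(-\infty,a]$, and write $d(c)=\#\{b\in B:b>c\}$. It suffices to iterate the two identities
$$D_B\,h_{j+1}(a)=\sum_{c\le a,\ c\notin B}\tau^{d(c)}D_{B\cup\{c\}},$$
$$\operatorname{Sym}[\mathsf m_B\otimes\mathsf e_a\otimes g]=\sum_{c\le a,\ c\notin B}\tau^{d(c)}\operatorname{Sym}[\mathsf m_{B\cup\{c\}}\otimes g].$$

For the first, we may assume that all sites of $B$ are occupied. If $c$ is the $i$th occupied site outside $B$, then $N_{c-1}+d(c)=i-1+j$. Summing $\tau^{i-1+j}$ over $1\le i\le N_a-j$ gives $h_{j+1}(a)$.

For the second, set $b_0=-\infty$, $b_{j+1}=a+1$ and $\mathsf e_{-\infty}=0$. Summing over $b_i<c<b_{i+1}$ inserts $\tau^{j-i}(\mathsf e_{b_{i+1}-1}-\mathsf e_{b_i})$ in position $i+1$. By (5), the two terms attached to each $b_i$ with $1\le i\le j$ cancel. Only the final term $\mathsf e_a$ remains. ∎

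### 2.3. Proof of Theorem 1(a) and (b)

Let $a_1\le\dots\le a_r\le x$, and set
$$H=\prod_{l=1}^rh_l(a_l),\qquad w_l(z)=\frac{z^{a_l-x}}{(z-1)(z-\tau)}.$$
We first show that
$$\mathbb E_Y\big[H\,\mathbf 1_{N_x=n}\big]=\mathcal I_n(w)\qquad(n\ge r).\tag{7}$$

In the integral defining $f_w$, take the $\xi_i$ distinct and expand the $z_1$-contour to infinity. The integrand is $O(z_1^{-2})$, and the only poles crossed are $z_1=\xi_i$. At such a pole, $1/V(z_l,z_1)$ cancels $V(z_l,\xi_i)$ for each $l>1$. Repeating this for $z_2,\dots,z_r$ gives
$$f_w(\xi)=\sum_{i_1,\dots,i_r\text{ distinct}}\ \prod_{l=1}^r\Big(\xi_{i_l}^{\,a_l-x}\prod_{i\notin\{i_1,\dots,i_l\}}V(\xi_{i_l},\xi_i)\Big).$$
Summing over the orderings of the remaining $k-r$ variables, we get
$$\operatorname{Sym}\big[\mathsf e_{a_1}\otimes\dots\otimes\mathsf e_{a_r}\otimes\mathsf e_x^{\otimes(k-r)}\big]=[k-r]!\;f_w(\xi)\prod_i\mathsf e_x(\xi_i).$$

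By Lemma 5, $H=0$ when $N_x<r$. When $N_x\ge r$,
$$\prod_{l=r+1}^kh_l(x)=\tau^{\binom k2-\binom r2}[k-r]!\,{N_x-r\brack k-r}.$$
Apply Lemma 5 to $(a_1,\dots,a_r,x,\dots,x)$ and use (3). The sums over $A$ and $\nu$ converge absolutely because $|\xi_i|=4$. The result is
$$\mathbb E_Y\Big[H\,{N_x-r\brack k-r}\Big]=\tau^{\binom r2}\langle f_w\rangle_k .$$
For $N,n\ge r$, the $\tau$-binomial theorem gives
$$\mathbf 1_{N=n}=\sum_{k\ge n}(-1)^{k-n}\tau^{\binom{k-n}2}{k-r\brack k-n}{N-r\brack k-r}.$$
Since $H$ and all $\tau$-binomial coefficients are bounded, we may take expectations term by term. This proves (7). Both sides of (7) extend multilinearly.

Now let $b_l=x-L+l$. Define
$$\chi_l=\begin{cases}\tau^{1-n_l}D_{\{b_l\}},&\omega_l=1,\\[1mm] \dfrac{(1-\tau)h_l(b_l)}{\tau^{l-1}-\tau^{n_l}}-\tau^{1-n_l}D_{\{b_l\}},&\omega_l=0.\end{cases}$$
If $n\ge L$, then $n_l\ge l$, so the denominator is nonzero.

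If $N_{b_l}=n_l$, the fraction equals $1$ and $\tau^{1-n_l}D_{\{b_l\}}=\eta(b_l)$. In that case $\chi_l=\mathbf 1_{\eta(b_l)=\omega_l}$. It follows that on $\{N_x=n\}$ the product $\prod_l\chi_l$ is the indicator of the pattern: all factors equal $1$ if the pattern occurs, and otherwise the factor at the rightmost mismatch is $0$.

By (6), $\chi_l$ is a linear combination of $h_l(b_l)$ and $h_l(b_l-1)$. Every choice of these arguments is weakly increasing in $l$, so (7) applies to each term. The weight corresponding to $\tau^{1-n_l}D_{\{b_l\}}$ is $\psi_l$. This proves (a).

For (b), replace the fraction in $\chi_l$ by the constant $1$. The product is still the indicator of the pattern on $\{N_x=n\}$. Expand it and apply (6) and (7) to each term. Terms with more than $n$ factors $D_{\{b_l\}}$ vanish on $\{N_x=n\}$. ∎

### 2.4. Proof of Theorem 1(c)

We average over $Y$ as in [TW09b]. Summing geometric series over the gaps $y_{\nu_i}-y_{\nu_{i-1}}$, with $y_{\nu_0}=0$, gives
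$$\mathbb E\sum_\nu\tau^{\sum_i(\nu_i-i)}\prod_i\xi_i^{-y_{\nu_i}}=\prod_{i=1}^k\frac{\beta}{\xi_i\cdots\xi_k-\beta_{k-i+1}}.$$
Multiply the right side by $\prod_{i<j}V(\xi_j,\xi_i)$ and sum over permutations of the variables. By induction and the second identity in (4), the result is $\prod_i\beta/(\xi_i-\beta_1)$. Hence
$$\mathbb E\langle f\rangle_k=\frac1{k!}\oint f(\xi)\prod_{i\ne j}\frac1{V(\xi_i,\xi_j)}\prod_i\frac{\beta\,\xi_i^xe^{t\varepsilon(\xi_i)}}{(\xi_i-1)(\xi_i-\beta_1)}\,d^k\xi.$$
The Cauchy-type determinant used in [TW17, §IV] is
$$\det\Big[\frac q{p+q\xi_i\xi_j-\xi_i}\Big]_{i,j\le k}=\tau^{\binom k2}\prod_{i\ne j}\frac1{V(\xi_i,\xi_j)}\prod_i\frac1{(\xi_i-1)(\xi_i-\tau)}.$$
The Fredholm expansion therefore gives
$$(-1)^k\tau^{\binom k2}\,\mathbb E\langle f_w\rangle_k=\oint\Big[\oint\det(I-\lambda K_z)\frac{d\lambda}{\lambda^{k+1}}\Big]d\mu_w .$$
Insert this into the definition of $\mathcal I_n(w)$, and use $\binom{k-n}2=\binom k2-kn+\binom{n+1}2$. For $|\lambda|>\tau^{-n}$, the $\tau$-binomial theorem gives
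$$\sum_{k\ge n}{k-r\brack k-n}(\lambda\tau^n)^{-k}=\frac{(\lambda\tau^n)^{-n}}{\prod_{j=r}^n(1-\tau^{-j}/\lambda)}=\frac{(-1)^{n-r+1}\lambda^{1-r}\,\tau^{\binom{n+1}2-\binom r2-n^2}}{\prod_{j=r}^n(1-\lambda\tau^j)}.$$
The series converges uniformly on the contour. Collecting the constants proves (c). ∎

### 2.5. Proof of Proposition 4

If $k<L$, then $\mathfrak f_L=0$. Otherwise put $j=k-L$ and
$$e=\tbinom k2-\tbinom j2=Lj+\tbinom L2 .$$
Iterating (2) and using $\operatorname{Sym}[1]=[j]!$ in $j$ variables gives
$$G:=\operatorname{Sym}\big[\mathsf m_1\otimes\dots\otimes\mathsf m_L\otimes\mathsf e_L^{\otimes j}\big]=(-1)^L\tau^e\,[j]!\;\mathfrak f_L\prod_i\mathsf e_0(\xi_i).\tag{8}$$
Denote the involution in the proposition by $*$. Then
$$V(\xi,\xi')^*=\tau^{-1}V(\xi',\xi),\qquad \mathsf e_a^*=-\mathsf e_{-a-1},\qquad ([j]!)^*=\tau^{-\binom j2}[j]!.$$
Apply $*$ to the definition of $G$, and then use (5) $Lj$ times:
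$$G^*=(-1)^j\tau^{-\binom k2}\prod_i\xi_i^{-L-1}\operatorname{Sym}\big[\mathsf e_0^{\otimes j}\otimes\mathsf m_1\otimes\dots\otimes\mathsf m_L\big]=(-1)^j\tau^{-\binom k2-Lj}\,G\prod_i\xi_i^{-L-1}.$$
Applying $*$ to the right side of (8) instead gives
$$G^*=(-1)^j\tau^{-\binom k2}[j]!\;\mathfrak f_L^*\prod_i\xi_i^{-1}\mathsf e_0(\xi_i).$$
Comparing the two expressions gives $\mathfrak f_L^*=(-1)^L\tau^{e-Lj}\,\mathfrak f_L\prod_i\xi_i^{-L}$. ∎

## 3. The law of step ASEP as a positive mixture

Let $\Omega$ be the countable set of configurations with $N_y=\max(y,0)$ for all large $|y|$. For $\eta,\zeta\in\Omega$, put $\Delta_y=N_y(\zeta)-N_y(\eta)$. Call $y$ an *ascent* if $\Delta_y=\Delta_{y-1}+1$, and a *descent* if $\Delta_y=\Delta_{y-1}-1$. Define
$$W(\eta,\zeta)=\mathbf 1_{\{\Delta\ge0\}}\prod_{\text{ascents }y}(1-\tau^{\Delta_y}).$$
This is the weight in the Hall–Littlewood Gibbs property of Corwin and Dimitrov [CD], which rests on [BBW]. We need only the following identity, which we prove directly in continuous time.

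**Proposition 6.** For step data and every $\eta\in\Omega$,
$$\mathbb P(\eta_t=\eta)=e^{-\gamma t}\sum_{\zeta\in\Omega}W(\eta,\zeta)\,\mathbb P(\eta_t=\zeta).$$

*Proof.* We use the standard $q$-boson matrices $\mathsf A,\mathsf B$. They are indexed by $\mathbb Z_{\ge0}$, and their nonzero entries are $\mathsf A_{i,i+1}=1-\tau^{i+1}$ and $\mathsf B_{i+1,i}=1$. They satisfy
$$q(\mathsf{AB}-I)=p(\mathsf{BA}-I).\tag{9}$$
Put $M(0,0)=M(1,1)=I$, $M(0,1)=\mathsf A$ and $M(1,0)=\mathsf B$. Then $W(\eta,\zeta)$ is the $(0,0)$ entry of the ordered product $\prod_yM(\eta(y),\zeta(y))$.

Let $\mathcal L$ be the ASEP generator on one bond, and let $\mathcal L^*$ be the same generator with $p$ and $q$ exchanged. Apply them to the product of the two matrices on that bond, with $\mathcal L^*$ acting on $\eta$ and $\mathcal L$ on $\zeta$. If either configuration reads $00$ or $11$ on the bond, both results are $0$. The remaining cases are:

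| $\eta$ | $\zeta$ | $\mathcal L^*$ acting on $\eta$ | $\mathcal L$ acting on $\zeta$ |
|---|---|---|---|
| 01 | 01 | $p(\mathsf{BA}-I)$ | $q(\mathsf{AB}-I)$ |
| 10 | 10 | $q(\mathsf{AB}-I)$ | $p(\mathsf{BA}-I)$ |
| 10 | 01 | $q(I-\mathsf{BA})$ | $q(I-\mathsf{BA})$ |
| 01 | 10 | $p(I-\mathsf{AB})$ | $p(I-\mathsf{AB})$ |

By (9), the last two columns agree. So $W$ is a duality function for the two finite chains obtained by allowing jumps only inside a large interval $[-R,R]$.

Both unrestricted chains on $\Omega$ are nonexplosive, since the total jump rate grows at most linearly in the number of jumps. As $0\le W\le1$, we may let $R\to\infty$. This gives
$$\mathbb E\,W(\eta,\eta_t)=\mathbb E^*_\eta\,W(\eta^*_t,\mathrm{step})=\mathbb P^*_\eta(\eta^*_t=\mathrm{step}).$$
The last equality holds because $N_y\ge\max(y,0)$ throughout $\Omega$.

Finally, reverse time. A path from the step configuration to $\eta$ has the same product of jump rates as its reversal has in the starred chain. Every configuration in $\Omega$ has one more bond $01$ than bonds $10$, so its total jump rate in the starred chain is smaller by exactly $\gamma$. Hence $\mathbb P^*_\eta(\eta^*_t=\mathrm{step})=e^{\gamma t}\,\mathbb P(\eta_t=\eta)$. ∎

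## 4. Proof of Theorem 2

From now on the time is $t/\gamma$, and $\pi=\pi_\rho$. Put
$$\bar N(y)=\rho^2t+\rho(y-x),\qquad \mu(y)=\frac{(t+y)^2}{4t}=\bar N(y)+\frac{(y-x)^2}{4t}.$$
We allow any window $(u,v]$ with $|u-x|+|v-x|=o(\kappa^2)$, and we record the current at its left end. Set
$$\mathcal E(n,\omega)=\{N_u=n,\ \eta|_{(u,v]}=\omega\},\qquad S=\frac{\bar N(u)-N_u}{\kappa}.$$
We shall prove that if $(\bar N(u)-n)/\kappa\to s$ and $\operatorname{disc}(\omega)=o(\kappa)$, then
$$\frac{\kappa\,\mathbb P(\mathcal E(n,\omega))}{\pi(\omega)}\longrightarrow F_2'(s).\tag{10}$$
Theorem 2 follows by passing to subsequences. Indeed, moving the base point from $x$ to $u$ changes $s$ by at most $\operatorname{disc}(\omega)/\kappa$, and $F_2'$ is continuous and positive.

The main point is that, up to a small error, the ratio $\mathbb P(\mathcal E(n,\omega))/\pi(\omega)$ does not decrease when $n$ is lowered by a small multiple of $\kappa$, even if the pattern is changed. We can therefore bound it on both sides by averages, which the one-point limit theorem evaluates.

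### 4.1. One-point inputs

By [TW09a, Theorem 3], $\mathbb P(x_m\le x)\to F_2(s)$ under (1), uniformly for $\sigma$ in compact subsets of $(0,1)$. Since $\{N_u\ge m\}=\{x_m\le u\}$ and $\mu(u)-\bar N(u)=o(\kappa)$, this gives
$$\mathbb P(S\le s')\to F_2(s')\qquad\text{for every }s'\in\mathbb R.\tag{11}$$

Now put
$$T=\lceil\kappa^2\rceil,\qquad r=\lceil\sqrt\kappa\,\rceil,\qquad v'=v+r,\qquad a=u-T,\qquad b=v'+T,$$
and
$$X=\kappa^{-1}\max\{0,\ N_a-\bar N(a),\ N_b-\bar N(b)\}.$$

**Lemma 7.** There are $c,C>0$ such that $\mathbb P(X>K)\le Ce^{-cK^2}$ for $0\le K\le\kappa$.

*Proof.* The method is similar to that used for tail bounds in [ACG]. Since $\mu-\bar N=O(\kappa)$ at $a$ and $b$, it suffices to prove
$$\mathbb P(N_y\ge\mu(y)+j)\le C\big(e^{-cj}+e^{-cj^3/t}\big)\tag{12}$$
for $0<j\le t$ and $y/t$ in a compact subset of $(-1,1)$. By particle–hole symmetry, $N_y$ has the law of $y+N_{-y}$. Also $\mu(y)=y+\mu(-y)$. So we may assume $y\le0$.

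Let $P_i$ be the orthonormal polynomials for the weight $z^{|y|}e^{-z}$ on $(0,\infty)$. Let $\mathcal Z$ be the determinantal process on $\mathbb Z_{\ge0}$ whose kernel at $(i,i')$ is $\int_t^\infty P_iP_{i'}\,z^{|y|}e^{-z}\,dz$. Borodin and Olshanski [BO] proved that for $\lambda>0$,
$$\mathbb E\prod_{i\ge0}\frac1{1+\lambda\tau^{N_y+i}}=\mathbb E\prod_{i\in\mathcal Z}\frac1{1+\lambda\tau^i}.$$
(The left product is indexed so that the two sides agree at $t=0$. A shift of this index would only change the constants below.)

Take $\lambda=\tau^{-\lceil\mu(y)+j\rceil}$ and $m=\lceil\mu(y)+j/2\rceil$. On the event in (12), the left product is at least $\prod_{i\ge0}(1+\tau^i)^{-1}$. If $\min\mathcal Z<m$, the right product is at most $\tau^{j/2}$. Hence
$$\mathbb P(N_y\ge\mu(y)+j)\le C\big(\tau^{j/2}+\mathbb P(\min\mathcal Z\ge m)\big).$$
The last probability equals $\det\big[\int_0^tP_iP_{i'}\,z^{|y|}e^{-z}\,dz\big]_{i,i'<m}$. By Andréief's identity this is $\mathbb P(\lambda_{\max}\le t)$, where $\lambda_{\max}$ is the largest eigenvalue of the complex Wishart ensemble with dimensions $m$ and $m'=m+|y|$.

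Ledoux and Rider [LR, Theorem 2] proved that
$$\mathbb P\big(\lambda_{\max}\le(\sqrt m+\sqrt{m'})^2(1-\epsilon)\big)\le Ce^{-c\,mm'\epsilon^3}\qquad(0<\epsilon\le1).$$
Since $\sqrt{\mu(y)}+\sqrt{\mu(-y)}=\sqrt t$, we have $(\sqrt m+\sqrt{m'})^2\ge t+j$. Taking $\epsilon=j/2t$ proves (12). ∎

### 4.2. The comparison lemma

Let $\mathcal G_\delta$ be the set of patterns on $(u,v]$ with discrepancy at most $\delta\kappa/8$. Kolmogorov's inequality gives
$$\pi(\operatorname{disc}>D)\le(v-u)/D^2,\tag{13}$$
so $\pi(\mathcal G_\delta)\to1$ for fixed $\delta>0$.

**Lemma 8.** For each $M>0$ there are $c_0\in(0,1)$ and $C_1>0$ such that the following holds for each fixed $\delta\in(0,1)$. Suppose that

- $n$ and $n'$ are within $M\kappa$ of $\bar N(u)$, and $\delta\kappa\le n-n'\le2\delta\kappa$;
- $\omega,\omega'\in\mathcal G_\delta$;
- $\varphi\ge0$ is supported in $[0,c_0\kappa]$.

Then, uniformly in these choices,
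$$\frac{\mathbb E[\varphi(X);\,\mathcal E(n,\omega)]}{\pi(\omega)}\le(1+o(1))\,\frac{\mathbb E[\varphi(X)e^{C_1\delta(1+X)};\,\mathcal E(n',\omega')]}{\pi(\omega')}.$$

*Proof.* Fix $\zeta\in\Omega$, and fix the values $N_y(\eta)$ for $y\le a$ and $y\ge b$. This fixes $X$, which we assume is at most $c_0\kappa$. Let $\Sigma(n,\omega)$ be the sum of $W(\eta,\zeta)$ over all $\eta\in\mathcal E(n,\omega)$ with these fixed values. By Proposition 6, it suffices to prove
$$\frac{\Sigma(n,\omega)}{\pi(\omega)}\le(1+o(1))\,e^{C_1\delta(1+X)}\,\frac{\Sigma(n',\omega')}{\pi(\omega')},\tag{14}$$
uniformly in the fixed data. We may assume $\Sigma(n,\omega)>0$.

**Step 1: factorization.** On $(-\infty,u]$, a nonnegative path $\Delta$ goes from $0$ to $\Delta_u$. Its ascents to a level $i\ge1$ outnumber its descents from that level by $\mathbf 1_{i\le\Delta_u}$. Hence $W=W_-W_0W_+$, where
$$W_-=\mathbf 1_{\{\Delta\ge0\text{ on }(-\infty,u]\}}\prod_{\text{descents }y\le u}(1-\tau^{\Delta_{y-1}}),$$
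$$W_0=\mathbf 1_{\{\Delta\ge0\text{ on }[u,v']\}}\,(\tau;\tau)_{\Delta_u}\prod_{\text{ascents }u<y\le v'}(1-\tau^{\Delta_y}),$$
$$W_+=\mathbf 1_{\{\Delta\ge0\text{ on }[v',\infty)\}}\prod_{\text{ascents }y>v'}(1-\tau^{\Delta_y}).$$

Let $Z_-(i)$ be the average of $W_-$ over all arrangements of $i-N_a$ particles in $(a,u]$. Let $Z_+(j)$ be the average of $W_+$ over all arrangements of $N_b-j$ particles in $(v',b]$, with $N$ computed backwards from $N_b$. Let $g$ be the Binomial$(T,\rho)$ mass function, and put
$$\Phi(i,j)=g(i-N_a)\,Z_-(i)\;g(N_b-j)\,Z_+(j).$$
We set $\Phi=0$ if either argument of $g$ is outside $[0,T]$.

Write $\theta$ for the pattern on the buffer $(v,v']$, and put $n_\theta=n+|\omega|+|\theta|$. The number of particles in $(a,b]$ is fixed, so
$$\frac{\Sigma(n,\omega)}{\pi(\omega)}=C_*\sum_\theta\pi(\theta)\,W_0(n,\omega,\theta)\,\Phi(n,n_\theta),\tag{15}$$
where $C_*=\rho^{-(N_b-N_a)}(1-\rho)^{-(b-a-N_b+N_a)}$. The same formula holds for the primed data.

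For large $t$ and any $\theta,\theta'$, the counting functions defined by $(n,\omega,\theta)$ and $(n',\omega',\theta')$ satisfy
$$\delta\kappa/2\le N_y-N'_y\le3\delta\kappa\qquad(u\le y\le v').\tag{16}$$

**Step 2: $Z_-$ and $Z_+$ are nonincreasing.** Delete a particle of $\eta$ at $y\in(a,u]$. This raises $\Delta$ by one on $[y,u]$. The step at $y$ is then not a descent, and all other steps keep their type. So $W_-$ does not decrease. Deleting a uniformly chosen particle from a uniform arrangement gives a uniform arrangement. Hence $Z_-(i-1)\ge Z_-(i)$.

Similarly, add a particle at $y\in(v',b]$. This raises $\Delta$ by one on $[v',y-1]$, and the step at $y$ is then not an ascent. Hence $Z_+(j-1)\ge Z_+(j)$.

**Step 3: the outer factors.** We claim that for all $\theta,\theta'$,
$$\Phi(n,n_\theta)\le e^{C_1\delta(1+X)}\,\Phi(n',n'_{\theta'}).\tag{17}$$
Assume the left side is nonzero, and put $\Lambda=(M+2+X)\kappa$. By (16) and the definition of $X$,
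$$\rho T-\Lambda\le n'-N_a\le n-N_a\le T,\qquad 0\le N_b-n_\theta\le N_b-n'_{\theta'}\le\rho T+\Lambda.$$
If $c_0$ is small and $t$ is large, then $\Lambda\le\frac12\min(\rho,1-\rho)\,T$. So all four arguments of $g$ lie in $[0,T]$. For $0\le k\le T$ we have
$$\frac{g(k-1)}{g(k)}=\frac{k(1-\rho)}{(T-k+1)\rho}\ge e^{-C\Lambda/T}\qquad\text{if }k\ge\rho T-\Lambda,$$
$$\frac{g(k+1)}{g(k)}=\frac{(T-k)\rho}{(k+1)(1-\rho)}\ge e^{-C\Lambda/T}\qquad\text{if }k\le\rho T+\Lambda.$$
Passing from the unprimed to the primed arguments takes at most $5\delta\kappa$ such steps, and $\kappa\Lambda/T\le M+2+X$. Together with Step 2, this proves (17).

**Step 4: the middle factor.** If $\Delta_{v'}>\Delta_u$, then $\Delta$ has an ascent in $(u,v']$ to each level in $(\Delta_u,\Delta_{v'}]$. Since $(\tau;\tau)_i$ decreases in $i$, in all cases
$$W_0\le\mathbf 1_{\{\Delta_{v'}\ge0\}}\,(\tau;\tau)_{\Delta_{v'}}.$$
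As a function of $\theta$, the value $\Delta_{v'}$ is a constant minus $|\theta|$. It therefore takes each value with $\pi$-probability $O(r^{-1/2})$. Since $\sum_{i\ge0}\big((\tau;\tau)_i-(\tau;\tau)_\infty\big)<\infty$, we obtain
$$\sum_\theta\pi(\theta)\,W_0(n,\omega,\theta)\le(\tau;\tau)_\infty+O(r^{-1/2}).\tag{18}$$

On the other hand, $W_0(n,\omega,\theta)>0$ for some $\theta$, because $\Sigma(n,\omega)>0$. By (16), the primed data then have $\Delta\ge\delta\kappa/2$ throughout $[u,v']$, for every $\theta'$. Thus
$$W_0(n',\omega',\theta')\ge(\tau;\tau)_\infty\,(1-\tau^{\delta\kappa/2})^{v'-u}=(\tau;\tau)_\infty-o(1).\tag{19}$$
Inserting (17), (18) and (19) into (15) proves (14). ∎

### 4.3. The upper bound in (10)

Take $M=|s|+3$ and fix $\delta\in(0,1)$. For large $t$ we have $\omega\in\mathcal G_\delta$. Apply Lemma 8 with $\varphi=\mathbf 1_{[0,c_0\kappa]}$. Multiply by $\pi(\omega')$, and sum over $\omega'\in\mathcal G_\delta$ and $n'\in[n-2\delta\kappa,\,n-\delta\kappa]$. This gives
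$$(1-o(1))\,\delta\kappa\,\frac{\mathbb P(\mathcal E(n,\omega),\,X\le c_0\kappa)}{\pi(\omega)}\le\mathbb E\big[e^{C_1\delta(1+X)};\ X\le c_0\kappa,\ \delta\kappa\le n-N_u\le2\delta\kappa\big].$$
Split the expectation at $X=\delta^{-1/2}$. By (11) and Lemma 7, it is at most
$$e^{2C_1\sqrt\delta}\big(F_2(s+2\delta)-F_2(s+\delta)\big)+Ce^{-c/\delta}+o(1),$$
with $c,C$ independent of $\delta$.

Also $\mathbb P(X>c_0\kappa)\le Ce^{-c\kappa^2}$. This is $o(\pi(\omega)/\kappa)$, because $\pi(\omega)\ge e^{-C(v-u)}=e^{-o(\kappa^2)}$. Divide by $\delta$, let $t\to\infty$, and then let $\delta\to0$. We obtain
$$\limsup\ \kappa\,\mathbb P(\mathcal E(n,\omega))/\pi(\omega)\le F_2'(s).\tag{20}$$

### 4.4. The actual configuration has small discrepancy

Choose $D=o(\kappa)$ with $D^2/(v-u+1)\to\infty$. Let $\mathcal S$ be the set of patterns on intervals $(u,y]$, $y\le v$, whose discrepancy exceeds $D$ while no proper initial segment has discrepancy exceeding $D$. Each pattern in $\mathcal S$ has discrepancy at most $D+1$.

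The bound (20) holds along every admissible sequence of windows, levels and patterns, so it holds uniformly. Thus, for fixed $M'$ and large $t$,
$$\mathbb P(\mathcal E(i,\tilde\omega))\le C\pi(\tilde\omega)/\kappa\qquad\text{for all }\tilde\omega\in\mathcal S\text{ and }|i-\bar N(u)|\le M'\kappa.$$
Sum over $i$ and $\tilde\omega$, and use (13):
$$\mathbb P\big(|S|\le M',\ \operatorname{disc}(\eta|_{(u,v]})>D\big)\le C(2M'+1)\,\pi(\operatorname{disc}>D)\to0.$$
By (11), $S$ is tight. Hence, for each fixed $\delta>0$,
$$\mathbb P\big(\eta|_{(u,v]}\in\mathcal G_\delta\big)\to1.\tag{21}$$

### 4.5. The lower bound in (10)

Apply Lemma 8 with $\varphi=\mathbf 1_{[0,\delta^{-1/2}]}$, now with the given $(n,\omega)$ as the primed data. The unprimed data are any $i\in[n+\delta\kappa,\,n+2\delta\kappa]$ and $\tilde\omega\in\mathcal G_\delta$. Multiply by $\pi(\tilde\omega)$ and sum over $i$ and $\tilde\omega$:
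$$\mathbb P\big(\delta\kappa\le N_u-n\le2\delta\kappa,\ \eta|_{(u,v]}\in\mathcal G_\delta,\ X\le\delta^{-1/2}\big)\le(1+o(1))\,e^{2C_1\sqrt\delta}\,\delta\kappa\,\frac{\mathbb P(\mathcal E(n,\omega))}{\pi(\omega)}.$$
By (11), (21) and Lemma 7, the left side is at least
$$F_2(s-\delta)-F_2(s-2\delta)-Ce^{-c/\delta}-o(1).$$
Divide by $\delta$, let $t\to\infty$, and then let $\delta\to0$. This gives the lower bound matching (20), and proves (10) and Theorem 2. ∎

## 5. The corollary, and sharpness

**Proof of Corollary 3.** Under (1),
$$\rho=\sqrt\sigma+O(t^{-2/3}),\qquad \frac{\rho^2t-m}{\kappa}=s+o(1),\qquad \frac\rho\kappa\sim\frac1{c_\sigma t^{1/3}}.$$
Also $\{x_m=x\}=\{N_x=m,\ \eta(x)=1\}$.

If $L=o(t^{1/3})$, every pattern has discrepancy $o(t^{1/3})$, and $\pi_\rho(\omega)\sim\pi_{\sqrt\sigma}(\omega)$ uniformly. So (a) follows from Theorem 2.

For (b), choose $D=o(t^{1/3})$ with $D^2/(L+1)\to\infty$. Apply Theorem 2 to the windows $[x-L,x+L]$ and $\{x\}$. Uniformly over patterns of discrepancy at most $D$, the conditional probability given $x_m=x$ is $1+o(1)$ times the $\pi_\rho$-probability of the pattern away from $x$. By (13), these patterns have total $\pi_\rho$-probability $1-o(1)$. Hence the conditional law is within $o(1)$ of $\pi_\rho$ in total variation. Finally, on $2L$ sites the distance between $\pi_\rho$ and $\pi_{\sqrt\sigma}$ is $O(\sqrt L\,t^{-2/3})=o(1)$. ∎

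**The discrepancy scale $t^{1/3}$ is sharp.** Suppose the conclusion of Theorem 2 held for blocks of length $\lfloor\alpha\kappa\rfloor$, for some fixed $\alpha>0$. Take $\rho$ convergent, and describe the same event with the base point $x=u$ and with the base point $x=v$. This changes $\kappa$ and $\pi_\rho(\omega)$ by factors $1+o(1)$, but it changes $s$ by $-(1-\rho)\alpha+o(1)$. Then $F_2'$ would be periodic, which is impossible for a probability density.

**The window scale $t^{2/3}$ is sharp.** Fix $\sigma$, and suppose Corollary 3(b) held with $L=\lfloor\alpha t^{2/3}\rfloor$ for all bounded $s$. Let $k=\lfloor\sqrt\sigma L/2\rfloor$. After centering and dividing by $c_\sigma t^{1/3}$, the increment $x_{m+k}-x_m$ would converge to a nondegenerate Gaussian, asymptotically independent of $x_m$.

By [TW09a], both $x_m$ and $x_{m+k}$ have limit law $F_2$ on this scale, up to translation. The characteristic function $\phi$ of $F_2$ would then satisfy $|\phi(\lambda)|=|\phi(\lambda)|e^{-c\lambda^2}$ for some $c>0$. This is impossible for small $\lambda\ne0$.

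The asymptotics at these two critical scales are not determined here.
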